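\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\title[Emergence of Gaussian Wave Packets]{Decoherence and the Emergence of Gaussian Wave Packets in Anharmonic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
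We prove that weak decoherence turns every quantum state into a mixture of Gaussian wave packets, whether or not the potential is harmonic.
The setting is the Lindblad equation for a particle whose position is monitored, with momentum diffusion constant $D$ and a potential whose derivatives of order two and higher are bounded.
If $D\ge\hbar^{4/3-\delta}$, then at all times beyond a multiple of $\max(1,\hbar/D)\log(1/\hbar)$ the state is within any prescribed power of $\hbar$ of such a mixture in trace norm, uniformly in the initial state.
We also construct a classical Markov chain on the manifold of wave packets that reproduces the quantum evolution for polynomially long times.
Two examples show that the exponent $4/3$ is optimal, and that so is the time scale $\hbar/D$ up to the logarithm.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
A particle that scatters photons or gas molecules has its position recorded by them.
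In the model of Joos and Zeh~\cite{JZ}, the effect on the particle is a diffusion of its momentum with some constant $D$.
Zurek, Habib, and Paz~\cite{ZHP} argued that the states of an oscillator that best survive decoherence are Gaussian wave packets, and Zurek and Paz~\cite{ZP} argued that very weak decoherence makes even a chaotic system classical.
Behind these arguments is the expectation that \emph{every} state, however wide or entangled, becomes a mixture of wave packets and remains one.

For quadratic Hamiltonians the equation can be solved, and the expectation is confirmed.
Di\'osi and Kiefer~\cite{DK} and Brodier and Ozorio de Almeida~\cite{BO} showed that the Wigner function of any state becomes nonnegative in finite time.
For a continuously observed free particle, individual trajectories converge to Gaussians (see Bassi, D\"urr, and Kolb~\cite{BDK} and the survey of Kolokoltsov~\cite{Ko}).
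These results rely on the exact invariance of the family of Gaussians.

The closest work on anharmonic potentials is that of Hern\'andez, Ranard, and Riedel~\cite{HRR1,HRR2}.
For non-degenerate diffusion of strength $D\le\hbar$, they showed that a mixture of moderately squeezed Gaussians stays within $O(t\hbar^{2}D^{-3/2})$ of such a mixture and follows the classical Fokker--Planck equation.
They later showed that this correspondence can fail when $D\ll\hbar^{4/3}$~\cite{HRR3}.
Galkowski and Zworski~\cite{GZ} and Li~\cite{Li} gave microlocal versions of the correspondence, and Smith~\cite{Sm} treated subelliptic diffusion, which includes the model above.
In these theorems the initial state is already semiclassical, and the error grows with time.
To our knowledge, it has remained open whether an arbitrary state becomes a mixture of wave packets in an anharmonic potential, and whether it stays one for all time.

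\subsection{Main Results and Outline}
We answer both questions in the affirmative.
Theorem~\ref{thm:main} states that, for $D\ge\hbar^{4/3-\delta}$ and any $m$, every state is within $\hbar^{m}$ of a mixture of Gaussian wave packets at all times $t\ge C\max(1,\hbar/D)\log(1/\hbar)$.
Nothing is assumed about the initial state or about the stability of the classical motion.
Theorem~\ref{thm:chain} gives a classical stochastic dynamics of wave packets that matches the quantum evolution with an error $O(\hbar^{m})$ per unit time.

We parametrize wave packets as in Ohsawa and Leok~\cite{OL}.
They treat the center and the width of a packet as a single point of the symplectic manifold $T^{*}\R^{d}\times\Sigma_{d}$, where $\Sigma_d$ is the Siegel upper half space, and they account for anharmonicity by a correction to the force on the center.
We work on the same manifold and also correct the force, in our case by a random term.
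With decoherence present, a random force can absorb the anharmonic terms \emph{to all orders}.
What remains consists of symplectic maps, which preserve the number of excitations above a packet, and of Gaussian measurements, which reduce it.

Section~\ref{sec:geometry} sets up the geometry and proves this contraction property.
Section~\ref{sec:potential} converts the anharmonic terms into a random force, and Section~\ref{sec:chain} constructs the resulting wave packet dynamics.
Section~\ref{sec:main} proves the main theorem with the help of a localization estimate, whose proof is in Appendix~\ref{sec:appendix}.
The examples in Sections~\ref{sec:ex1} and~\ref{sec:ex2} show that the time scale and the exponent $4/3$ are sharp.

\section{Decoherence and the Geometry of Gaussian Wave Packets}
\label{sec:geometry}
\subsection{The Lindblad Equation}
Let $\hat z=(\hat x,\hat p)$ be the position and momentum operators on $L^{2}(\R^{d})$, and let $\hat H(t)=\frac12|\hat p|^{2}+V(t,\hat x)$.
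We study
\begin{equation}
\label{eq:Lindblad}
\partial_t\rho=-\frac{i}{\hbar}[\hat H(t),\rho]-\frac{D}{2\hbar^{2}}\sum_{j=1}^{d}[\hat x_j,[\hat x_j,\rho]].
\end{equation}
The potential is real, measurable in $t$, and smooth in $x$.
We assume that $V(t,0)$ and $\nabla V(t,0)$ are locally bounded and that
\begin{equation}
\label{eq:V}
|\partial_x^{\alpha}V(t,x)|\le L_\alpha\qquad(|\alpha|\ge2).
\end{equation}
Constants may depend on $d$, on the $L_\alpha$, and on fixed exponents such as $\delta$ and $m$, but not on $\hbar$, $D$, the time, or the state.

Under these assumptions $\hat H(t)$ has a unitary propagator $U_V(t,s)$ that is continuous on the Schwartz space (Fujiwara~\cite{Fu}).
Let $T(z)$ be the unitary translation by $z\in\R^{2d}$.
For a locally bounded path $\beta$ in $\R^d$, put $b(t)=\int_0^t\beta$ and $V^{b}(t,x)=V(t,x+b(t))$.
Up to a phase, the propagator with the additional force $\dot\beta$ is
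\begin{equation}
\label{eq:Ubeta}
U^{\beta}(t,s)=T(b(t),\beta(t))\,U_{V^{b}}(t,s)\,T(b(s),\beta(s))^{*}.
\end{equation}
Write $\Ad_W\rho=W\rho W^{*}$ and $\rho_\psi=|\psi\rangle\langle\psi|$.
By It\^o's formula, the solution operator of \eqref{eq:Lindblad} is
\[
\Phi_{t,s}=\E\,\Ad_{U^{\beta}(t,s)},
\]
where $\beta$ is $\sqrt D$ times a standard Brownian motion.
It is a contraction in the trace norm $\|\cdot\|_1$, and Duhamel's formula holds for operators with Schwartz kernels.

We allow the particle to be entangled with a reference system $\mathcal K$, on which all our operators act trivially.
Except in the statement of Theorem~\ref{thm:main}, $\mathcal K$ is finite-dimensional and a \emph{vector} is a $\mathcal K$-valued Schwartz function.

Three parameters will recur:
\[
\gamma=\frac{D}{\hbar^{2}},\qquad \kappa=\gamma\hbar=\frac D\hbar,\qquad \eps=\frac{1}{\hbar\gamma^{3/2}}=\frac{\hbar^{2}}{D^{3/2}}.
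\]
Fix $0<\delta\le1/3$. Unless stated otherwise, $\hbar$ is small and
\begin{equation}
\label{eq:range}
\hbar^{4/3-\delta}\le D\le\hbar,
\end{equation}
so that $\hbar^{1/3}\le\kappa\le1$, $\gamma\ge\hbar^{-2/3}$, and $\eps\le\hbar^{3\delta/2}$.

The natural length in phase space is $\gamma^{-1/2}$.
Given a point $z_0$, set
\[
Z=(Z_x,Z_p)=\sqrt\gamma\,(\hat z-z_0),\qquad [Z_i,Z_j]=i\kappa J_{ij},
\]
where $J$ is the standard symplectic matrix.
For a word $I=(i_1,\dots,i_k)$ let $Z_I=Z_{i_1}\cdots Z_{i_k}$.
We measure the spread of a vector about $z_0$ by
\[
M_j(\psi,z_0)=\sum_{0\le|I|\le j}\|Z_I\psi\|^{2}.
\]

\subsection{Gaussian Wave Packets}
A \emph{Gaussian} is a unit vector in $L^2(\R^d)$ of the form
\[
\chi(x)=c\,\exp\Bigl\{\frac i\hbar\Bigl[\frac12(x-q)^{T}\mathcal C(x-q)+p\cdot(x-q)\Bigr]\Bigr\},
\]
with center $z=(q,p)$ and width $\mathcal C\in\Sigma_d$; that is, $\mathcal C$ is complex symmetric and $\Im\mathcal C>0$.
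Modulo phase, the Gaussians form the reduced manifold $T^{*}\R^{d}\times\Sigma_d$ of~\cite{OL}.

We describe the width by a subspace of $\C^{2d}$.
The symplectic form defines a Hermitian form on vectors $\ell=(\ell_x,\ell_p)\in\C^{2d}$:
\[
\hh(\ell)=\hbar^{-1}[\ell\cdot\hat z,\bar\ell\cdot\hat z]=-2\Im(\ell_x\cdot\bar\ell_p),\qquad |\hh(\ell)|\le|\ell|^{2}.
\]
The operator $\ell\cdot(\hat z-z)$ annihilates $\chi$ exactly when $\ell$ lies in the Lagrangian subspace
\[
\mathcal L_\chi=\{(-\mathcal Cv,v)\mid v\in\C^{d}\},
\]
on which $\hh=2\bar v\cdot(\Im\mathcal C)v$ is positive definite.
An $\hh$-orthonormal basis $\ell_1,\dots,\ell_d$ of $\mathcal L_\chi$ gives the lowering operators of Hagedorn~\cite{Ha} and their number operator:
\[
a_j=\hbar^{-1/2}\,\ell_j\cdot(\hat z-z),\qquad \hat n_\chi=\sum_{j=1}^d a_j^{*}a_j.
\]
The operator $\hat n_\chi$ is independent of the basis, has spectrum $\{0,1,2,\dots\}$, and has kernel $\C\chi$. Hence
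\begin{equation}
\label{eq:gap}
1-\rho_\chi\le\hat n_\chi .
\end{equation}
The propagator $U$ of a Hamiltonian of degree at most two acts on $\hat z$ by an affine symplectic map.
It therefore preserves $\hh$ and the set of Gaussians, and
\begin{equation}
\label{eq:covariance}
U\hat n_\chi U^{*}=\hat n_{U\chi}.
\end{equation}

Call $\chi$ \emph{admissible} if $\hh(\ell)\ge c_0\kappa|\ell|^{2}$ on $\mathcal L_\chi$, where $c_0\in(0,1]$ will be fixed in Section~\ref{ssec:quadratic}.
When $\hat z-z$ is expanded in the operators $\sqrt\hbar\,a_j$ and $\sqrt\hbar\,a_j^*$, the coefficient vectors have length $|\ell_j|\le(c_0\kappa)^{-1/2}$.
So an admissible Gaussian with center $z$ satisfies
\begin{equation}
\label{eq:admissible}
M_j(\chi,z)\le C_j\quad\text{for all }j.
\end{equation}
In particular, its position and momentum variances are $O(\hbar^{2}/D)$.

\subsection{Gaussian Measurements}
\label{ssec:measurement}
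Let $u\in(0,1/2]$ be a constant, also fixed in Section~\ref{ssec:quadratic}, and let $g(y)=(2u/\pi)^{d/4}e^{-u|y|^{2}}$.
An imprecise measurement of position followed by one of momentum has outcome $\zeta=(\zeta_x,\zeta_p)\in\R^{2d}$ and is described by
\[
K_\zeta=g(Z_p-\zeta_p)\,g(Z_x-\zeta_x),\qquad \int K_\zeta^{*}K_\zeta\,d\zeta=1.
\]

\begin{lemma}
\label{lem:pointer}
For every vector $\psi$ and every $j$,
\[
\int M_j(K_\zeta\psi,\,z_0+\gamma^{-1/2}\zeta)\,d\zeta\le C_j\|\psi\|^{2},
\qquad
\int|\zeta|^{2j}\|K_\zeta\psi\|^{2}d\zeta\le C_jM_j(\psi,z_0).
\]
\end{lemma}

\begin{proof}
We use pointers, as in Arthurs and Kelly~\cite{AK}.
Let $Y_1,Y_2$ be multiplication by $\zeta_x,\zeta_p$, and let $\Pi_1=-i\nabla_{\zeta_x}$ and $\Pi_2=-i\nabla_{\zeta_p}$.
The function $\zeta\mapsto K_\zeta\psi$ equals $\mathcal U(\psi\otimes g\otimes g)$ with $\mathcal U=e^{-iZ_p\cdot\Pi_2}e^{-iZ_x\cdot\Pi_1}$.
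Conjugation $\mathcal U^{*}(\cdot)\,\mathcal U$ acts by
\[
(Y_1,Y_2)\mapsto(Z_x+Y_1,\ Z_p-\kappa\Pi_1+Y_2),\qquad
(Z_x-Y_1,\,Z_p-Y_2)\mapsto(\kappa\Pi_2-Y_1,\ -Y_2).
\]
The second pair does not involve the particle, and $g\otimes g$ has finite moments. Both bounds follow.
\end{proof}

The next result says that the measurement contracts toward the manifold of Gaussians.

\begin{proposition}
\label{prop:contraction}
Let $\chi$ be any Gaussian.
Then $K_\zeta\chi$ is a nonzero multiple of a Gaussian $\chi_\zeta$, and $\hh(\ell)\ge u\kappa|\ell|^{2}$ on $\mathcal L_{\chi_\zeta}$.
For every vector $\psi$,
\[
\int\langle K_\zeta\psi,\hat n_{\chi_\zeta}K_\zeta\psi\rangle\,d\zeta\le\frac{\langle\psi,\hat n_\chi\psi\rangle}{1+u\kappa}.
\]
\end{proposition}

\begin{proof}
Multiplication by $g$ in position or in momentum preserves Gaussians up to normalization.
The commutation relations give $K_\zeta\,(\ell\cdot Z)=(\ell''\cdot Z+\mathrm{const})K_\zeta$, where
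\[
\ell'=(\ell_x-2iu\kappa\,\ell_p,\ \ell_p),\qquad \ell''=(\ell'_x,\ \ell'_p+2iu\kappa\,\ell'_x).
\]
So the map $\ell\mapsto\ell''$, which does not depend on $\zeta$, takes $\mathcal L_\chi$ onto $\mathcal L_{\chi_\zeta}$.
The first shear adds $4u\kappa|\ell'_p|^{2}$ to $\hh$ and the second adds $4u\kappa|\ell'_x|^{2}$. Hence
\[
\hh(\ell'')=\hh(\ell)+4u\kappa|\ell'|^{2}.
\]
Since $2u\kappa\le1$, both $|\ell|$ and $|\ell''|$ are at most $2|\ell'|$.
On $\mathcal L_\chi$ we thus have $\hh(\ell'')\ge u\kappa|\ell''|^{2}$ and $\hh(\ell'')\ge(1+u\kappa)\hh(\ell)$.

Choose an $\hh$-orthonormal basis of $\mathcal L_\chi$ that diagonalizes the form $\ell\mapsto\hh(\ell'')$, with eigenvalues $\lambda_j\ge1+u\kappa$.
The corresponding lowering operators of $\chi$ and $\chi_\zeta$ satisfy $a_j'K_\zeta=\lambda_j^{-1/2}K_\zeta a_j$; the constant terms agree because both sides annihilate $\chi$.
Therefore
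\[
\int\sum_j\|a'_jK_\zeta\psi\|^{2}\,d\zeta=\sum_j\lambda_j^{-1}\|a_j\psi\|^{2},
\]
which gives the claim.
\end{proof}

\section{Asymptotic Treatment of the Anharmonic Potential}
\label{sec:potential}
In this section we consider one unit of time, which we take to be $[0,1]$, and a fixed reference point $z_0$.

\subsection{Quadratic Approximation}
\label{ssec:quadratic}
Let $z(t)=(q(t),p(t))$ be the classical trajectory with $z(0)=z_0$.
Let $U_0(t)$ be the propagator obtained by replacing $V$ with its Taylor polynomial of degree two at $q(t)$. Then
\begin{equation}
\label{eq:U0}
U_0(t)^{*}(\hat z-z(t))\,U_0(t)=S(t)(\hat z-z_0),
\end{equation}
where $S(t)$ is the linearized flow.
By \eqref{eq:V}, $\|S(t)\|=\|S(t)^{-1}\|\le C_S$ for a constant $C_S\ge1$.
Let $\Lambda(t)$ consist of the first $d$ rows of $S(t)$, and put
\[
G(t,t')=\int_{t'}^{t}\Lambda(r)^{T}\Lambda(r)\,dr,\qquad G=G(1,0).
\]
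The function $\xi(t)=\Lambda(t)v$ solves $\ddot\xi=-\nabla^{2}V(t,q(t))\xi$ with $(\xi(0),\dot\xi(0))=v$. Hence
\[
|v|^2\le C\bigl(\|\xi\|^2_{L^{2}(0,1)}+\|\ddot\xi\|^2_{L^{2}(0,1)}\bigr)\le C\|\xi\|^2_{L^{2}(0,1)}=C\,v\cdot Gv.
\]
We can therefore fix $u\in(0,1/2]$, independent of the trajectory, so that $G\ge2uI$.
We also fix $c_0=u/C_S^{2}$, and let $\nu$ be the centered normal density on $\R^{2d}$ with covariance $G-uI$.

Define two families of maps on operators:
\[
\sA_i\rho=\tfrac12(Z_i\rho+\rho Z_i),\qquad \sB_i\rho=-i[Z_i,\rho].
\]
They satisfy $[\sA_i,\sA_j]=[\sB_i,\sB_j]=0$ and $[\sB_i,\sA_j]=\kappa J_{ij}$.
Left and right multiplication by $Z$ are $\sA+\frac i2\sB$ and $\sA-\frac i2\sB$, and $e^{\eta\cdot\sB}=\Ad_{\exp(-i\eta\cdot Z)}$ is a translation by a distance $\kappa|\eta|$ in the variable $Z$.
For a real matrix $\Gamma\ge0$, let $\sN_\Gamma=\exp(\frac12\sB\cdot\Gamma\sB)$ be the average of $e^{\eta\cdot\sB}$ over the centered normal law with covariance $\Gamma$. Then
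\begin{equation}
\label{eq:commute}
\sN_\Gamma\sN_{\Gamma'}=\sN_{\Gamma+\Gamma'},\qquad
\sN_\Gamma\sB=\sB\sN_\Gamma,\qquad
\sN_\Gamma\sA=(\sA+\kappa J^{T}\Gamma\sB)\sN_\Gamma .
\end{equation}

In the interaction picture $\tilde\rho=U_0^{*}\rho\,U_0$, Eq.~\eqref{eq:Lindblad} becomes
\begin{equation}
\label{eq:interaction}
\partial_t\tilde\rho=\tfrac12\sB\cdot\Lambda^{T}\Lambda\sB\,\tilde\rho-i[R_t(\Lambda Z),\tilde\rho].
\end{equation}
Here $\hbar R_t(X)$ is $V(t,q(t)+\gamma^{-1/2}X)$ minus its Taylor polynomial of degree two in $X$.
The components of $\Lambda(t)Z$ commute, so $R_t(\Lambda Z)$ is well defined.
Without the last term, the solution operator on $[0,1]$ would be $\sN_G$.

\subsection{Operators as Weights on Measurement Outcomes}
The channel $\sN_G$ can be realized as a measurement followed by a random translation.
The key observation is that any polynomial perturbation of it has the same form, with a polynomial weight.

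\begin{lemma}
\label{lem:weights}
Let $Q$ be a real polynomial in $\sA$ and $\sB$ of degree at most $n$.
There is a real polynomial $w(\zeta,\eta)$ such that, on operators with Schwartz kernels,
\begin{equation}
\label{eq:weights}
Q\,\sN_G=\iint w(\zeta,\eta)\,\nu(\eta)\,e^{\eta\cdot\sB}\Ad_{K_\zeta}\,d\zeta\,d\eta .
\end{equation}
The degree of $w$ is at most $C_n$, and its coefficients are at most $C_n$ times the largest coefficient of $Q$ in absolute value.
For $Q=1$ we may take $w=1$.
\end{lemma}

\begin{proof}
Let $h_\alpha(y)=e^{-\Delta/8u}y^{\alpha}$. From the identity
\[
g(s-y)\,g(s'-y)=\Bigl(\frac{2u}{\pi}\Bigr)^{d/2}e^{-2u|y-(s+s')/2|^{2}}\,e^{-u|s-s'|^{2}/2}
\]
we obtain
\[
\int h_\alpha(y)\Ad_{g(Z_x-y)}dy=\sA_x^{\alpha}\,\sN^{x},\qquad \sN^{x}=\exp\bigl(\tfrac u2\,\sB_x\cdot\sB_x\bigr),
\]
and the same with $p$ in place of $x$.
Integration by parts gives
\[
\int\bigl((-\partial)^{\beta}\nu\bigr)(\eta)\,e^{\eta\cdot\sB}d\eta=\sB^{\beta}\sN_{G-uI}.
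\]
So, for $\alpha=(\alpha_x,\alpha_p)$, the polynomial weight $h_{\alpha_x}(\zeta_x)h_{\alpha_p}(\zeta_p)\,\nu^{-1}(-\partial)^{\beta}\nu$ produces
\[
\sB^{\beta}\,\sN_{G-uI}\,\sA_p^{\alpha_p}\,\sN^{p}\,\sA_x^{\alpha_x}\,\sN^{x}.
\]
By \eqref{eq:commute}, this equals $\sB^{\beta}\sA^{\alpha}\sN_G$ plus finitely many terms $\sB^{\beta'}\sA^{\alpha'}\sN_G$ with $|\alpha'|<|\alpha|$, $|\alpha'|+|\beta'|\le|\alpha|+|\beta|$, and real coefficients.
These coefficients are bounded because $\kappa\le1$ and $uI\le G-uI\le CI$.
Induction on $|\alpha|$ proves the claim for the monomials $\sB^{\beta}\sA^{\alpha}$, and $Q$ is a linear combination of them.
\end{proof}

\subsection{Anharmonicity as a Random Force}
Set
\[
W_{\zeta,\eta}=U_0(1)\,e^{-i\eta\cdot Z}K_\zeta .
\]
Each of these operators maps Gaussians to multiples of Gaussians.

\begin{proposition}
\label{prop:step}
For every $m$ there are $j$ and $C$ such that the following holds for small $\hbar$.
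There is a family $k(\,\cdot\mid\zeta)$ of probability densities on $\R^{2d}$, with $0\le k(\eta\mid\zeta)\le2\nu(\eta)$, such that for every unit vector $\psi$
\[
\Bigl\|\Phi_{1,0}\,\rho_\psi-\iint k(\eta\mid\zeta)\Ad_{W_{\zeta,\eta}}\rho_\psi\,d\zeta\,d\eta\Bigr\|_1\le C\hbar^{m}M_j(\psi,z_0).
\]
\end{proposition}

\begin{proof}
Choose $n\ge3$, depending on $m$ and $\delta$, so that $\eps^{n}\le\hbar^{m}$ and $\gamma^{-(n-2)/2}\le\hbar^{m}$.
Let $R_t^{[n]}$ be the Taylor polynomial of $R_t$ of degree $n$.
By \eqref{eq:V}, its coefficients are $O(\eps)$ and
\begin{equation}
\label{eq:Taylor}
|R_t(X)-R_t^{[n]}(X)|\le C\hbar^{m}|X|^{n+1}.
\end{equation}
The components of $\Lambda\sA$ and $\Lambda\sB$ all commute with one another, and
\[
\mathsf R_t:=-i[R_t^{[n]}(\Lambda Z),\,\cdot\,]
=-i\Bigl\{R_t^{[n]}\bigl(\Lambda\sA+\tfrac i2\Lambda\sB\bigr)-R_t^{[n]}\bigl(\Lambda\sA-\tfrac i2\Lambda\sB\bigr)\Bigr\}.
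\]
This is a real polynomial in those components that vanishes when $\Lambda\sB=0$.
So $\mathsf R_t=\sum_i\sB_iQ_i$ for real polynomials $Q_i$ with coefficients $O(\eps)$.

\emph{Step 1: The Dyson series.} Define
\[
\sigma_0(t)=\sN_{G(t,0)}\rho_\psi,\qquad
\sigma_l(t)=\int_0^{t}\sN_{G(t,t')}\,\mathsf R_{t'}\,\sigma_{l-1}(t')\,dt'.
\]
By \eqref{eq:commute}, for $l\ge1$ we have $\sigma_l(t)=\sum_i\sB_iQ_{l,i}(t)\,\sigma_0(t)$.
The $Q_{l,i}(t)$ are real polynomials in $\sA,\sB$ of degree at most $ln$, with coefficients $O(\eps^{l})$ that do not depend on $\psi$.
The sum $\sigma=\sigma_0+\dots+\sigma_{n-1}$ solves \eqref{eq:interaction} up to the residual
\[
\mathsf R_t\sigma_{n-1}-i\bigl[(R_t-R_t^{[n]})(\Lambda Z),\sigma\bigr].
\]
This is a finite sum of terms $F_1\sigma_0(t)F_2^{*}$, where each $F_i$ is a word in $Z$, possibly multiplied on the left by $(R_t-R_t^{[n]})(\Lambda Z)$.
Every term contains that factor or has a coefficient $O(\eps^{n})$.
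The state $\sigma_0(t)$ is a Gaussian average of translates of $\rho_\psi$, so its moments of order up to $2j$ are at most $C_jM_j(\psi,z_0)$.
Now use \eqref{eq:Taylor} and
\[
\|F_1\sigma_0F_2^{*}\|_1\le(\tr F_1\sigma_0F_1^{*})^{1/2}(\tr F_2\sigma_0F_2^{*})^{1/2}.
\]
For $j$ large, the residual has trace norm at most $C\hbar^{m}M_j(\psi,z_0)$.
By Duhamel's formula, the same bound holds for $\Phi_{1,0}\rho_\psi-\Ad_{U_0(1)}\sigma(1)$.

\emph{Step 2: A signed density.}
Apply Lemma~\ref{lem:weights} to $\sum_lQ_{l,i}(1)$.
This gives real polynomials $w_i$, of degree at most some $n'$, with coefficients $O(\eps)$.
Since $\sB_ie^{\eta\cdot\sB}=\partial_{\eta_i}e^{\eta\cdot\sB}$, an integration by parts yields
\[
\Ad_{U_0(1)}\sigma(1)=\iint\tilde k\,\Ad_{W_{\zeta,\eta}}\rho_\psi\,d\zeta\,d\eta,
\qquad
\tilde k=\nu-\sum_i\partial_{\eta_i}(w_i\nu).
\]

\emph{Step 3: Positivity.}
Let $r=\eps^{-1/(2n'+2)}$.
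Let $\theta$ be a fixed smooth cutoff on $\R^{4d}$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put
\[
k(\eta\mid\zeta)=\nu(\eta)-\sum_i\partial_{\eta_i}\bigl(\theta(\zeta/r,\eta/r)\,w_i(\zeta,\eta)\,\nu(\eta)\bigr).
\]
The correction is a divergence, so $\int k\,d\eta=1$ for every $\zeta$.
Moreover $|k-\nu|\le C\eps r^{n'+1}\nu=C\eps^{1/2}\nu$, so $0\le k\le2\nu$ for small $\hbar$.

Finally, $k=\tilde k$ when $|(\zeta,\eta)|\le r$. For any integer $l$ we therefore have
\[
|k-\tilde k|\le Cr^{-l}(1+|\zeta|+|\eta|)^{n'+1+l}\,\nu(\eta).
\]
Choose $l$ so that $r^{-l}\le\hbar^{m}$.
Since $\|\Ad_{W_{\zeta,\eta}}\rho_\psi\|_1=\|K_\zeta\psi\|^{2}$, Lemma~\ref{lem:pointer} shows that replacing $\tilde k$ by $k$ costs at most $C\hbar^{m}M_j(\psi,z_0)$, after increasing $j$.
\end{proof}

\begin{remark}
The density $\tilde k$ is an analogue of an Edgeworth expansion.
All the anharmonic terms are in the law of the translation $\eta$, which moves the center of a packet and leaves its width unchanged.
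The condition $D\gg\hbar^{4/3}$ is what keeps this law positive.
\end{remark}

\section{Stochastic Wave Packet Dynamics}
\label{sec:chain}
\subsection{One Step}
Fix $m$, and let $j$ and $k$ be as in Proposition~\ref{prop:step}.
Given a unit vector $\psi$, a point $z_0$, and a Gaussian $\chi$, draw $(\zeta,\eta)$ from the probability density $k(\eta\mid\zeta)\|K_\zeta\psi\|^{2}$ and set
\begin{equation}
\label{eq:update}
\psi'=\frac{W_{\zeta,\eta}\psi}{\|W_{\zeta,\eta}\psi\|},\qquad
z'=z(1)+\gamma^{-1/2}S(1)\zeta,\qquad
\chi'=\frac{W_{\zeta,\eta}\chi}{\|W_{\zeta,\eta}\chi\|}.
\end{equation}
The construction is measurable in $(\psi,z_0,\chi)$ and applies to any interval $[s,s+1]$ with the same constants.

\begin{lemma}
\label{lem:update}
The update \eqref{eq:update} has the following properties:
\begin{enumerate}
\item[(i)] $\|\Phi_{s+1,s}\rho_\psi-\E\rho_{\psi'}\|_1\le C\hbar^{m}M_j(\psi,z_0)$;
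\item[(ii)] $\E M_i(\psi',z')\le C_i$ for every $i$, regardless of $\psi$ and $z_0$;
\item[(iii)] $\chi'$ is admissible, and $\E\langle\psi',\hat n_{\chi'}\psi'\rangle\le(1+u\kappa)^{-1}\langle\psi,\hat n_\chi\psi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Proposition~\ref{prop:step}.
For (ii), start from the first bound in Lemma~\ref{lem:pointer}.
The subsequent translation has bounded moments because $k\le2\nu$, and $U_0(1)$ acts by the bounded map in \eqref{eq:U0}.
For (iii), admissibility follows from Proposition~\ref{prop:contraction} and the choice of $c_0$.
The inequality follows from the same proposition, together with \eqref{eq:covariance} and $\int k\,d\eta=1$.
\end{proof}

\subsection{A Markov Chain on the Manifold of Gaussians}
Take $\mathcal K=\C$ and $\psi=\chi$, and let $z_0$ be the center of $\chi$.
Applied on the intervals $[s+n,s+n+1]$, the rule $\chi\mapsto\chi'$ defines a Markov chain $\chi_0,\chi_1,\dots$ on $T^{*}\R^{d}\times\Sigma_d$.

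\begin{theorem}
\label{thm:chain}
Assume \eqref{eq:V} and \eqref{eq:range}, and let $\chi_0$ be admissible.
Then every $\chi_n$ is admissible and
\[
\|\Phi_{s+n,s}\,\rho_{\chi_0}-\E\rho_{\chi_n}\|_1\le Cn\hbar^{m}\qquad(n\ge0).
\]
If $z_n$ is the center of $\chi_n$ and $\varphi_n$ is the classical flow over $[s+n,s+n+1]$, then
\[
\E\bigl(|z_{n+1}-\varphi_n(z_n)|^{2}\,\big|\,\chi_n\bigr)\le C\hbar^{2}/D.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:update}(i), (iii) and \eqref{eq:admissible}, each step has error at most $C\hbar^{m}$.
The errors add because $\Phi$ is a contraction.
For the last claim, use the notation of \eqref{eq:update} for the step from $\chi_n$ to $\chi_{n+1}$. We have
\[
\gamma|z_{n+1}-z'|^{2}\le M_1(\chi_{n+1},z'),\qquad \gamma|z'-\varphi_n(z_n)|^{2}\le C|\zeta|^{2}.
\]
The right-hand sides have bounded conditional expectations by Lemma~\ref{lem:update}(ii), Lemma~\ref{lem:pointer}, and \eqref{eq:admissible}.
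\end{proof}

\section{Emergence of Wave Packets from Arbitrary States}
\label{sec:main}
\subsection{Localization}
The approximation in Lemma~\ref{lem:update}(i) is accurate only for vectors that are localized near a reference point.
One unit of the exact evolution supplies such vectors.

\begin{proposition}
\label{prop:localization}
For every $j$ there is $C_j$ with the following property.
For any $s\ge0$, any unit vector $\psi$, and any $\vartheta>0$, there are a random unit vector $\psi_0$ and a random point $z_0$ such that
\[
\|\Phi_{s+1,s}\rho_\psi-\E\rho_{\psi_0}\|_1\le\vartheta,\qquad \E M_j(\psi_0,z_0)\le C_j .
\]
\end{proposition}

\begin{proof}
We realize the decoherence as a sequence of position measurements and estimate the position and momentum from their outcomes.
The details are in Appendix~\ref{sec:appendix}.
\end{proof}

\subsection{Approach to Gaussian Mixtures}
Let $\mathfrak G$ be the closed convex hull, in trace norm, of the states $\rho_\chi\otimes\sigma$, where $\chi$ is an admissible Gaussian and $\sigma$ is a state of $\mathcal K$.
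When $D>\hbar$, admissibility is understood with $\kappa=1$.
The main result of the paper is the following.

\begin{theorem}[Emergence of Gaussian wave packets]
\label{thm:main}
Assume \eqref{eq:V}, and let $0<\delta\le1/3$ and $m\ge1$.
There are $C$ and $\hbar_0>0$, depending only on $d$, $\delta$, $m$, and the $L_\alpha$, such that if
\[
\hbar\le\hbar_0,\qquad D\ge\hbar^{4/3-\delta},\qquad t\ge C\max\Bigl(1,\frac\hbar D\Bigr)\log\frac1\hbar,
\]
then, for every separable Hilbert space $\mathcal K$ and every state $\rho$ on $L^{2}(\R^{d})\otimes\mathcal K$,
\[
\dist(\Phi_{t,0}\,\rho,\ \mathfrak G)\le\hbar^{m}
\]
in trace norm.
\end{theorem}

We note two consequences before giving the proof.

\begin{remark}
The Wigner function of a trace class operator $X$ is bounded by $(\pi\hbar)^{-d}\|X\|_1$, and Gaussians have positive Wigner functions.
So the Wigner function of the particle is everywhere at least $-\hbar^{m-d}$ at the times in the theorem.
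This is an anharmonic counterpart of the positivity results in~\cite{DK,BO}.
The states in $\mathfrak G$ are also separable, so entanglement with $\mathcal K$ is destroyed up to an error $\hbar^{m}$.
\end{remark}

\begin{remark}
The packets in $\mathfrak G$ are admissible, so Theorem~\ref{thm:chain} applies to them when $D\le\hbar$.
After the initial transient, the evolution of any state over any interval of polynomial length in $1/\hbar$ is therefore reproduced by a classical ensemble of wave packets.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $D\le\hbar$.
Let $n=\lceil C_1\kappa^{-1}\log(1/\hbar)\rceil$, with $C_1$ chosen below. For small $\hbar$ we have $n\le\hbar^{-1}$.
Let $t\ge n+1$ and $s=t-n-1$.
It suffices to bound $\dist(\Phi_{t,s}\rho,\mathfrak G)$ for all states $\rho$.
This distance is convex and continuous in $\rho$, so we may assume that $\mathcal K$ is finite-dimensional and that $\rho=\rho_\psi$ for a unit Schwartz vector $\psi$.

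Use the update \eqref{eq:update} with $m+2$ in place of $m$, and let $j\ge1$ be the corresponding index.
Take $(\psi_0,z_0)$ from Proposition~\ref{prop:localization} with $\vartheta=\hbar^{m+1}$.
Let $\chi_0$ be the Gaussian with center $z_0$ and width $iI$.
Then $\hat n_{\chi_0}\le|Z|^{2}/2\kappa$, and so
\[
\E\langle\psi_0,\hat n_{\chi_0}\psi_0\rangle\le C/\kappa .
\]
Apply the update on the $n$ unit intervals between $s+1$ and $t$ to obtain triples $(\psi_l,z_l,\chi_l)$ for $1\le l\le n$.
By Lemma~\ref{lem:update}(ii), $\E M_j(\psi_l,z_l)\le C$ uniformly in $l$.
Part (i) of that lemma then gives
\begin{equation}
\label{eq:total}
\|\Phi_{t,s}\rho_\psi-\E\rho_{\psi_n}\|_1\le\hbar^{m+1}+Cn\hbar^{m+2}\le C\hbar^{m+1}.
\end{equation}
Part (iii) gives, for $C_1$ large enough,
\[
\E\langle\psi_n,\hat n_{\chi_n}\psi_n\rangle\le C\kappa^{-1}(1+u\kappa)^{-n}\le\hbar^{2m+2}.
\]
The projection of $\psi_n$ onto $\chi_n\otimes\mathcal K$ is a multiple of $\chi_n\otimes\phi_n$ for some unit vector $\phi_n\in\mathcal K$.
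By \eqref{eq:gap},
\[
\|\rho_{\psi_n}-\rho_{\chi_n}\otimes\rho_{\phi_n}\|_1
=2\bigl(1-|\langle\chi_n\otimes\phi_n,\psi_n\rangle|^{2}\bigr)^{1/2}
\le2\langle\psi_n,\hat n_{\chi_n}\psi_n\rangle^{1/2}.
\]
Since $\chi_n$ is admissible, $\dist(\E\rho_{\psi_n},\mathfrak G)\le2\hbar^{m+1}$.
Together with \eqref{eq:total}, this proves the claim for small $\hbar$.

If $D>\hbar$, write $\beta=\beta_1+\beta_2$ as a sum of independent Brownian motions with diffusion constants $\hbar$ and $D-\hbar$.
Condition on $\beta_2$, and put $b_2(t)=\int_0^t\beta_2$.
By \eqref{eq:Ubeta}, the conditional evolution is the solution operator of \eqref{eq:Lindblad} with constant $\hbar$ and potential $V^{b_2}$, followed by a translation.
This potential satisfies \eqref{eq:V} with the same $L_\alpha$.
The set $\mathfrak G$ is convex and invariant under translations, so the case $D=\hbar$ gives the result.
\end{proof}

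\subsection{Relationship with the Fokker--Planck Approach}
The idea of evolving a mixture of Gaussians while the noise limits their squeezing is due to Hern\'andez, Ranard, and Riedel~\cite{HRR1,HRR2}.
They use the local quadratic approximation, which is analogous to taking $k=\nu$ above and has an error of order $\eps$ per unit time.
Erasing the initial state can take a time of order $\hbar/D$, as the next section shows, and $\eps\hbar/D$ is large when $D$ is close to $\hbar^{4/3}$.
This is why Proposition~\ref{prop:step} has to hold to high order.
The chain in Theorem~\ref{thm:chain} contains quantum corrections, and we do not claim that the uncorrected Fokker--Planck equation is accurate for equally long times.

\section{Example 1: Decoherence Time of the Harmonic Oscillator}
\label{sec:ex1}
Let $d=1$, $\mathcal K=\C$, and $V(x)=x^{2}/2$, and let $\rho$ be the first excited state.
Then $[\hat H,\rho]=0$ and $\|[\hat x,[\hat x,\rho]]\|_1\le C\hbar$, so Duhamel's formula gives $\|\Phi_{t,0}\rho-\rho\|_1\le CtD/\hbar$.
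The parity operator has norm one and expectation $-1$ in $\rho$.
Its expectation in a Gaussian is $\pi\hbar$ times the Wigner function at the origin, which is positive. Hence
\[
\dist(\Phi_{t,0}\rho,\mathfrak G)\ge1-CtD/\hbar .
\]
For $D\le\hbar$, the waiting time in Theorem~\ref{thm:main} is therefore optimal up to the logarithm.

\section{Example 2: Interference near an Unstable Equilibrium}
\label{sec:ex2}
Below the threshold, interference can reappear after the waiting time has passed.
The mechanism, squeezing combined with a cubic phase, is the one behind the breakdown of correspondence in~\cite{HRR3}.

Let $d=1$.
Fix a smooth function $f$ with $f(x)=x+x^{2}$ near $0$, with $0.9\le f'\le1.1$, and with $f''$ compactly supported.
Given $C_*>0$, set
\[
t_1=C_*\frac\hbar D\log\frac1\hbar,\qquad t_2=t_1+\frac14\log\frac1\hbar,
\qquad
V(t,x)=\begin{cases}x^{2}/2,&t<t_1,\\ -f(x)^{2}/2,&t\ge t_1.\end{cases}
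\]
This potential satisfies \eqref{eq:V} with constants independent of $\hbar$, $D$, and $C_*$.

\begin{proposition}
There is $c>0$ with the following property.
Let $0<D=o(\hbar^{4/3})$, let $C_*>0$ be fixed, and let $\rho$ be the ground state of the oscillator.
For small $\hbar$, the state $\Phi_{t_2,0}\rho$ is at trace distance at least $c$ from every mixture of Gaussians, admissible or not.
\end{proposition}

\begin{proof}
Angle brackets denote expectations in the evolving state.
At time $t_1$ we have $\langle\hat x^{2}+\hat p^{2}\rangle=\hbar+Dt_1=O(\hbar\log(1/\hbar))$.
Let $P=\hat p-f(\hat x)$.
For $t>t_1$ we have $\frac i\hbar[\hat H,P]=-\frac12(Pf'+f'P)$, and therefore
\[
\frac{d}{dt}\langle P^{2}\rangle=-2\langle Pf'P\rangle+\frac{\hbar^{2}}2\langle f'''\rangle+D
\le-1.8\,\langle P^{2}\rangle+C\hbar^{2}+D .
\]
Also $\frac d{dt}\langle\hat x^{2}\rangle^{1/2}\le\langle\hat p^{2}\rangle^{1/2}\le\langle P^{2}\rangle^{1/2}+1.1\,\langle\hat x^{2}\rangle^{1/2}$.
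At time $t_2$ these inequalities give
\begin{equation}
\label{eq:thin}
\langle P^{2}\rangle=O\Bigl(\hbar^{1.45}\log\frac1\hbar+D\Bigr)=o(\hbar^{4/3}),
\qquad
\langle\hat x^{2}\rangle=O\Bigl(\hbar^{0.45}\log\frac1\hbar\Bigr).
\end{equation}

For a Schwartz function $\phi$ and $F_0(x)=x^{2}/2+x^{3}/3$, consider
\[
O=e^{iF_0/\hbar}\,\phi(\hbar^{-2/3}\hat p)\,e^{-iF_0/\hbar},\qquad \|O\|=\|\phi\|_\infty .
\]
Since $F_0(x+y/2)-F_0(x-y/2)=yF_0'(x)+y^{3}/12$, the Weyl symbol of $O$ is $a\bigl(\hbar^{-2/3}(p-F_0'(x))\bigr)$, where
\[
\check a(y)=e^{iy^{3}/12}\check\phi(y),\qquad \check\phi(y)=\frac1{2\pi}\int e^{iyv}\phi(v)\,dv .
\]
Any real $a\in C_c^\infty(\R)$ arises in this way from a real Schwartz function $\phi$, and
\[
\phi(0)=4^{1/3}\int a(v)\operatorname{Ai}(-4^{1/3}v)\,dv.
\]
The Airy function changes sign, so we can choose $a\ge0$ with $\phi(0)<0$.
Then $O$ has nonnegative expectation in every Gaussian.

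Near the origin $F_0$ agrees with $F=\int_0^{x}f$.
By the second estimate in \eqref{eq:thin}, replacing $F_0$ with $F$ changes $\langle O\rangle$ at time $t_2$ by $o(1)$.
The resulting operator is $\phi(\hbar^{-2/3}P)$, whose expectation tends to $\phi(0)$ by the first estimate.
The claim follows with $c=|\phi(0)|/(2\|\phi\|_\infty)$.
\end{proof}

\section{Conclusion}
For $D\ge\hbar^{4/3-\delta}$, decoherence drives every state to a mixture of Gaussian wave packets and keeps it there, up to an arbitrary power of $\hbar$.
The anharmonic part of the potential can be absorbed into a classical random force, and the remaining dynamics contracts toward the manifold of wave packets.
The exponent $4/3$ is optimal in the class of potentials \eqref{eq:V}.
Our example for this depends on time, so it does not determine the threshold for a fixed static potential.
We have not treated friction, unbounded Hessians, or the borderline regime in which $D$ exceeds $\hbar^{4/3}$ by less than a power of $1/\hbar$.

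\appendix

\section{Proof of Proposition~\ref{prop:localization}}
\label{sec:appendix}
We may take $s=0$.
The reference point will come from a high-gain observer, a standard device in control theory (see Gauthier, Hammouri, and Othman~\cite{GHO}).
We make the gain very large initially, which removes the dependence on $\psi$.

\emph{Step 1: Discrete measurements.}
Let $\tau=1/N$ and $t_n=n\tau$.
Replace the Brownian path $\beta$ by the step function equal to $\beta(t_n)$ on $[t_n,t_{n+1})$, and call the resulting channel on $[0,1]$ $\Phi^{\tau}$.
The primitives of these paths converge uniformly to $b$.
By \eqref{eq:Ubeta} and Duhamel's formula, the corresponding propagators converge strongly.
Dominated convergence then gives $\Phi^{\tau}\rho_\psi\to\Phi_{1,0}\rho_\psi$ in trace norm as $\tau\to0$.

The channel $\Phi^{\tau}$ alternates the Schr\"odinger evolution with random momentum kicks of variance $D\tau$.
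Averaging over one kick multiplies the kernel $\rho(x,x')$ by $e^{-\gamma\tau|x-x'|^{2}/2}$.
This is the same map as
\[
\int\Ad_{g_\tau(\hat x-y)}\,dy,\qquad g_\tau(x)=(2\gamma\tau/\pi)^{d/4}e^{-\gamma\tau|x|^{2}}.
\]
Define a random unit vector $\psi(t)$, with $\psi(0)=\psi$, as follows.
It solves the Schr\"odinger equation between the times $t_n$.
At each time $t_{n+1}$, an outcome $y$ is drawn with density $\|g_\tau(\hat x-y)\psi(t_{n+1}^-)\|^{2}$, and the vector is multiplied by $g_\tau(\hat x-y)$ and normalized.
Then $\E\rho_{\psi(1)}=\Phi^{\tau}\rho_\psi$.

\emph{Step 2: The observer.}
Let $s_0\in(0,1]$ and $s_n=s_0+t_n$, and assume that $\tau/s_0$ is small.
Let $z(t)=(q(t),p(t))$ start at $0$ and follow Hamilton's equations between measurements.
At time $t_{n+1}$ update it by
\[
q\mapsto q+\frac{4\tau}{s_n}(y-q),\qquad p\mapsto p+\frac{7\tau}{s_n^{2}}(y-q).
\]
Write $(e_x,e_p)=\hat z-z(t)$. The matrix
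\[
A=\begin{pmatrix}-7/2&1\\-7&3/2\end{pmatrix}
\]
has trace $-2$ and determinant $7/4$, so its eigenvalues have negative real parts.
Fix an invertible real matrix $F$ such that $FAF^{-1}$ has negative definite symmetric part.
Here $2\times2$ matrices act on pairs of $d$-vectors.
On $[t_n,t_{n+1})$ define $2d$ self-adjoint operators and their moments by
\[
E=F\begin{pmatrix}\sqrt{\gamma s_n}\,\bigl(e_x-(t-t_n)e_p\bigr)\\[2pt] \sqrt{\gamma s_n^{3}}\;e_p\end{pmatrix},
\qquad
\mu_i(t)=\E\sum_{|I|=i}\|E_I\psi(t)\|^{2}.
\]
We have $\mu_0=1$, and $\mu_i(0)\to0$ as $s_0\to0$ for $i\ge1$.
Fix $s_0$, depending on $\psi$ and $\gamma$, so that $\mu_i(0)\le1$ for $i\le j$.
No constant below depends on $s_0$ or $\tau$.

\emph{Step 3: Between measurements.}
Let a dot denote the derivation $\partial_t+\frac i\hbar[\hat H,\cdot\,]$.
Then $\dot e_x=e_p$ and $\dot e_p=-f$, where $f=\nabla V(t,\hat x)-\nabla V(t,q(t))$.
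So each $\dot E_l$ is a linear combination of the components of $f$ with coefficients $O(\sqrt{\gamma s_n^{3}})$.
Differentiate a word $E_I$ by the product rule and move $f$ to the left.

In the terms where $f$ is not differentiated, we use $|f|\le C|e_x|$ and the fact that $\sqrt{\gamma s_n}\,e_x$ is a bounded linear combination of the $E_l$.
Each commutation past some $E_l$ differentiates $f$ and contributes a factor $O(\hbar\sqrt\gamma)$.
The derivatives of $f$ are bounded, and a term with $r\ge1$ commutations has a coefficient of order
\[
\sqrt\gamma\,(\hbar\sqrt\gamma)^{r}=\kappa D^{(r-1)/2}\le1.
\]
Hence $\frac d{dt}\mu_i\le C_i\sum_{l\le i}\mu_l$, and
\begin{equation}
\label{eq:between}
\mu_i(t_{n+1}^-)\le\mu_i(t_n)+C_i\tau\sum_{l\le i}\mu_l(t_n).
\end{equation}

\emph{Step 4: At a measurement.}
As in Lemma~\ref{lem:pointer}, introduce a pointer in the state $g_\tau$.
The components of its position $Y$ and momentum $\Pi$ have variances $1/(4\gamma\tau)$ and $\gamma\tau$.
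Conjugation by the coupling $e^{-i\hat x\cdot\Pi}$ turns the outcome into $\hat x+Y$ and $\hat p$ into $\hat p-\hbar\Pi$.
The errors after the update become
\[
e_x-\frac{4\tau}{s_n}(e_x+Y),\qquad e_p-\frac{7\tau}{s_n^{2}}(e_x+Y)-\hbar\Pi .
\]
Put $\lambda=\tau/s_n$.
Taking into account the free flight over a time $\tau$ and the change from $s_n$ to $s_{n+1}$, we find that the new operators $E$ are $\mathcal TE+\Xi$, where
\[
\mathcal T=I+\lambda FAF^{-1}+O(\lambda^{2}),\qquad \|\mathcal T\|\le1-c\lambda .
\]
The components of $\Xi$ are real linear combinations of those of $Y$ and $\Pi$.
Their variances are $O(\lambda)$, because
\[
\gamma s_n\cdot\frac{\tau^{2}}{s_n^{2}}\cdot\frac1{\gamma\tau}
=\gamma s_n^{3}\cdot\frac{\tau^{2}}{s_n^{4}}\cdot\frac1{\gamma\tau}=\lambda,
\qquad
\gamma s_n^{3}\cdot\hbar^{2}\gamma\tau=\kappa^{2}s_n^{4}\lambda .
\]

Expand $\sum_{|I|=i}\|(\mathcal TE+\Xi)_I(\psi\otimes g_\tau)\|^{2}$, noting that $\Xi$ commutes with $E$.
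The terms without $\Xi$ contribute at most $\|\mathcal T\|^{2i}\mu_i$ in expectation.
The terms with an odd number of factors $\Xi$ vanish.
A term with $2l\ge2$ such factors is $O(\lambda^{l})$ times the expectation of a word of length $2i-2l$ in $E$.
Splitting that word in the middle bounds its expectation by $\mu_{i-l}$. Thus
\begin{equation}
\label{eq:at}
\mu_i(t_{n+1})\le(1-c\lambda)\,\mu_i(t_{n+1}^-)+C_i\lambda\sum_{l<i}\mu_l(t_{n+1}^-).
\end{equation}

\emph{Step 5: Conclusion.}
Suppose inductively that $\mu_l$ is bounded on $[0,1]$ for all $l<i$.
Since $\tau\le2\lambda$, inequalities \eqref{eq:between} and \eqref{eq:at} give
\[
\mu_i(t_{n+1})\le e^{C_i\tau}(1-c\lambda)\,\mu_i(t_n)+C_i'\lambda .
\]
By induction on $n$, we obtain $e^{-C_it_n}\mu_i(t_n)\le\max(1,C_i'/c)$.
So $\mu_i$ is bounded on $[0,1]$ for every $i\le j$.

At time $1$ we have $s_N\in[1,2]$, and $\sqrt\gamma\,(\hat z-z(1))$ is a bounded linear function of $E$.
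Therefore $\E M_j(\psi(1),z(1))\le C_j$.
Taking $\psi_0=\psi(1)$ and $z_0=z(1)$, with $\tau$ small enough, completes the proof. \qed

\end{document}
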